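\documentclass[a4paper,10pt,leqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\p}{\partial}
\newcommand{\ov}{\overline}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\supp}{\operatorname{supp}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}
\newtheorem{exe}[theorem]{Example}
\numberwithin{equation}{section}

\title[On the planar domains which admit stable patterns]{On the planar domains which admit stable patterns for gradient systems with Neumann or Robin boundary conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the smooth bounded planar domains in which no gradient reaction--diffusion system has a stable nonconstant equilibrium. Under Neumann conditions we obtain a necessary and sufficient criterion for all domains. Apart from round annuli and from curves solving an explicit first order equation, it says that the domain is the image of a convex one under a M\"obius transformation. This is a converse of the theorem of Casten--Holland and Matano in the class of gradient systems. For every nonzero Robin parameter, and every domain other than a disc or a round annulus, we find the exact geometric hypothesis under which the boundary sign condition of Bandle, Mastrolia, Monticelli and Punzo forces instability for such systems.
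\end{abstract}

\maketitle

\section{Introduction}

This paper is concerned with the stable solutions of
\begin{equation}\label{pb}
\Delta u+f(u)=0\ \text{ in }\Omega,\qquad \frac{\p u}{\p\nu}+\alpha u=0\ \text{ on }\p\Omega .
\end{equation}
Throughout, $\Omega\subset\R^2=\C$ is a bounded connected open set with $C^\infty$ boundary, outer normal $\nu$ and curvature $\kappa$, and $\alpha\in\R$. The unknown $u\in C^\infty(\ov\Omega;\R^N)$ may have any number of components, and $f=-\nabla W$ for some $W\in C^\infty(\R^N)$. The solutions are the equilibria of the \emph{gradient system} $u_t=\Delta u+f(u)$, and the critical points of
\[
\mathcal E(u)=\int_\Omega\Big(\frac12|\nabla u|^2+W(u)\Big)dx+\frac\alpha2\oint_{\p\Omega}|u|^2\,ds .
\]
The second variation at $u$ is
\[
Q_u(\phi)=\int_\Omega\big(|\nabla\phi|^2+D^2W(u)(\phi,\phi)\big)dx+\alpha\oint_{\p\Omega}|\phi|^2\,ds,\qquad \phi\in H^1(\Omega;\R^N).
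\]
Let $\lambda_1$ be its minimum on the unit sphere of $L^2$. The solution is \emph{asymptotically stable} if $\lambda_1>0$ and \emph{unstable} if $\lambda_1<0$, see \cite{He}. By a \emph{pattern} we mean a nonconstant solution with $\lambda_1>0$. A \emph{local minimizer} is a solution which minimizes $\mathcal E$ in an $L^2$ neighborhood of itself; it has $\lambda_1\ge0$.

\smallskip

The basic question is which shapes of $\Omega$ exclude patterns, whatever the nonlinearity. For $\alpha=0$ and $N=1$, Casten and Holland \cite{CH} and Matano \cite{M} proved that convexity does. Their theorem was extended to gradient systems by Jimbo and Morita \cite{JM} and by Lopes \cite{L}, and for $N=1$ to manifolds in \cite{J}, \cite{BPT}. Patterns or local minimizers have been constructed in dumbbells and domains with a neck \cite{M}, \cite{KS}, near stable triple junctions \cite{SZ}, and in multiply connected domains \cite{JM}, \cite{JMZ}, \cite{RS}. Nordmann \cite{N} obtained nonexistence criteria in nonconvex domains, which involve the size of $f'$. These results give conditions that are either sufficient or necessary, and leave a gap between them.

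If $\alpha\ne0$ every domain carries patterns: take $f(u)=1-\mu u$ with $\mu$ large. An instability theorem must therefore restrict the solution. The relevant quantity was identified by Bandle, Mastrolia, Monticelli and Punzo \cite{BMMP}:
\begin{equation}\label{b}
b=\alpha^2(\alpha-\kappa)|u|^2+\alpha\,u\cdot f(u)\qquad\text{on }\p\Omega .
\end{equation}
They showed \cite[Theorem 2.1]{BMMP} that a scalar solution with $\oint b\,ds<0$ is unstable provided $\alpha+\kappa\ge0$; see also \cite{DPV}.

\smallskip

Our purpose is to close the gap for gradient systems in the plane. The right condition turns out to be the following.
\begin{quote}
$(\mathbf G_\alpha)$\quad There is a polynomial $k(x)=c_2|x|^2+c_1\cdot x+c_0\not\equiv0$, nonnegative in $\R^2$, such that
\[
(\alpha+\kappa)\,k\ \ge\ \frac{\p k}{\p\nu}\qquad\text{on }\p\Omega .
\]
\end{quote}
The classical hypotheses correspond to $k\equiv1$. Condition $(\mathbf G_0)$ holds exactly when $\Omega$ is \emph{M\"obius convex}, that is, when some M\"obius transformation maps $\Omega$ onto a convex, possibly unbounded, subset of $\C$.

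For $\alpha=0$ we prove in Theorem \ref{neumann} that \emph{no gradient system has a pattern in $\Omega$ if and only if $\Omega$ is M\"obius convex}, provided $\Omega$ is not a round annulus and is not bounded by a solution of the ordinary differential equation \eqref{ode}. When the condition fails, a system of three equations already has a nonconstant local minimizer. Theorem \ref{all} gives a necessary and sufficient condition, less geometric in form, with no domain excluded. For $\alpha\neq0$, and $\Omega$ neither a disc nor a round annulus, Theorem \ref{robin} states that \emph{no gradient system has a pattern with $b<0$ if and only if $(\mathbf G_\alpha)$ holds}. The necessity statements concern systems, and we do not claim them for $N=1$.

Sufficiency is elementary. We test $Q_u$ with the derivatives of $u$ along translations, rotations and dilations. Each of these is a familiar test function, see \cite{CH}, \cite{Mi}, \cite{CFRS}, and summing a second variation over conformal fields goes back at least to Lawson and Simons \cite{LS}. The main point of the paper is that these four test functions are the only obstruction. If $Q_u$ is positive on their span and $u$ is an embedding, then $u$ can be made asymptotically stable by coupling it to new components with compact support in $\Omega$ (Theorem \ref{stab}). This reduces the existence of patterns to a question about quadratic forms on $\R^4$, which we answer by duality.

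\smallskip

Section \ref{sec2} contains the computation of the second variation and the instability result. The tools for the converse are collected in Section \ref{sec3}, and the patterns are constructed in Section \ref{sec4}. The main theorems are stated and proved in Section \ref{sec5}, and Section \ref{sec6} treats some particular domains.

\section{Instability}\label{sec2}

We write $z=x_1+ix_2$, put $\tau=i\nu$, and let $s$ be the arc length in the direction $\tau$, so that $\nu_s=\kappa\tau$ and $\tau_s=-\kappa\nu$. Vector fields are regarded as complex functions. We denote by $D_Xu$ the derivative of $u$ along $X$, and by $X^\nu,X^\tau$ the components of $X$ on $\p\Omega$; thus $X\bar\nu=X^\nu+iX^\tau$. Unless otherwise indicated, $\int$ and $\oint$ are integrals over $\Omega$ and $\p\Omega$.

Let $\mathfrak s$ be the four dimensional real space of \emph{similarity fields} $\xi=az+c$, with $a=a_1+ia_2$ and $c$ complex. The \emph{Killing fields} are those with $a_1=0$. On $\p\Omega$,
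\begin{equation}\label{frenet}
(\xi^\tau)_s=a_1-\kappa\xi^\nu,\qquad (\xi^\nu)_s=\kappa\xi^\tau-a_2 .
\end{equation}
A nonzero similarity field can be tangent to the whole of $\p\Omega$ only if it is a rotation and $\Omega$ is a disc or a round (that is, concentric) annulus.

Given $W$ and any smooth $u$ with $u_\nu=-\alpha u$ on $\p\Omega$, the \emph{boundary data} of $u$ are $b$ and
\[
m=|u_s|^2,\qquad P=W(u)+\tfrac12|u_s|^2-\tfrac12\alpha^2|u|^2,\qquad T=\alpha\,u\cdot u_s .
\]
Since $\xi\in\mathfrak s$ is conformal, Rellich's identity has no interior terms and reads
\begin{equation}\label{rellich}
\int D_\xi u\cdot\Delta u=\oint\Big(u_\nu\cdot D_\xi u-\tfrac12|\nabla u|^2\xi^\nu\Big)=\oint\Big(-T\xi^\tau+\tfrac12(\alpha^2|u|^2-m)\xi^\nu\Big).
\end{equation}
For a Killing field $\eta$ this gives
\begin{equation}\label{balance}
\int\big(\nabla W(u)-\Delta u\big)\cdot D_\eta u=\oint(P\eta^\nu+T\eta^\tau).
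\end{equation}

We call a triple $(m,P,T)$ of smooth functions on $\p\Omega$ \emph{admissible} if
\begin{itemize}
\item $m\ge0$;
\item $T$ has zero mean on each component of $\p\Omega$, and $T\equiv0$ in case $\alpha=0$;
\item $\oint(P\eta^\nu+T\eta^\tau)=0$ for all Killing fields $\eta$.
\end{itemize}
By \eqref{balance} the data of a solution are admissible. With any triple we associate the quadratic form on $\mathfrak s$
\begin{equation}\label{q}
q(\xi)=\oint\Big\{m\big[2a_1\xi^\nu-(\alpha+\kappa)(\xi^\nu)^2\big]-P\,(\xi^\tau\xi^\nu)_s+T\,(a\xi)^\tau\Big\}.
\end{equation}

\begin{proposition}\label{formula}
If $u$ solves \eqref{pb} and $\xi\in\mathfrak s$, then $Q_u(D_\xi u)=q(\xi)+\oint b\,(\xi^\nu)^2$.
\end{proposition}

\begin{proof}
The function $\phi=D_\xi u$ satisfies
\begin{equation}\label{lin}
\Delta\phi-D^2W(u)\phi=2a_1\Delta u ,
\end{equation}
so that $Q_u(\phi)=-2a_1\int\phi\cdot\Delta u+\oint\phi\cdot(\phi_\nu+\alpha\phi)$. On $\p\Omega$ the boundary condition and the equation give
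\[
D^2u(\tau,\nu)=-(\alpha+\kappa)u_s,\qquad D^2u(\nu,\nu)=-f(u)-u_{ss}+\alpha\kappa u .
\]
As $\p_\nu\xi=a_1\nu+a_2\tau$, we obtain from \eqref{frenet}
\[
\phi=\xi^\tau u_s-\alpha\xi^\nu u,\qquad
\phi_\nu+\alpha\phi=-(\xi^\nu u_s)_s-\alpha a_1u-\xi^\nu\big(f(u)+\alpha(\alpha-\kappa)u\big).
\]
We multiply and integrate the term $\alpha\xi^\nu u\cdot(\xi^\nu u_s)_s$ by parts:
\begin{align*}
\oint\phi\cdot(\phi_\nu+\alpha\phi)=\oint\Big\{&\xi^\tau\xi^\nu\big[W(u)_s-\tfrac12m_s-(\alpha-\kappa)T\big]-(\xi^\nu)_s(m\xi^\tau+T\xi^\nu)\\
&-a_1T\xi^\tau+\alpha^2a_1|u|^2\xi^\nu+(b-\alpha m)(\xi^\nu)^2\Big\}.
\end{align*}
The square bracket equals $P_s-m_s+\kappa T$. Integrate $P_s-m_s$ by parts and add $-2a_1$ times \eqref{rellich}. The terms in $|u|^2$ cancel. By \eqref{frenet}, the coefficient of $m$ becomes $2a_1\xi^\nu-(\alpha+\kappa)(\xi^\nu)^2$ and that of $T$ becomes $a_1\xi^\tau+a_2\xi^\nu=(a\xi)^\tau$.
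\end{proof}

When $\xi$ is replaced by $i\xi$, the last two terms of \eqref{q} change sign. Hence
\begin{equation}\label{pair}
Q_u(D_\xi u)+Q_u(D_{i\xi}u)=\oint\Big\{\big[k_\nu-(\alpha+\kappa)k\big]m+kb\Big\},\qquad k=|\xi|^2 .
\end{equation}
For $\xi=1$ and $N=1$ this is the computation of \cite[Section 2]{BMMP}.

\begin{theorem}\label{unstable}
Assume $(\mathbf G_\alpha)$. If $\alpha\ne0$, every solution of \eqref{pb} with $\oint kb<0$ is unstable. If $\alpha=0$, every nonconstant solution is unstable.
\end{theorem}

\begin{proof}
The polynomial $k$ is a positive multiple of $1$ or of $|z-z_0|^2+r^2$, with $r\geq0$. It is therefore a sum of at most two terms $|\xi|^2$, and the first assertion follows by adding the identities \eqref{pair}.

Let $\alpha=0$ and $\lambda_1\ge0$. Then $Q_u(D_\xi u)=Q_u(D_{i\xi}u)=0$ for some $\xi\ne0$, so both functions solve the linearized Neumann problem. If $a\ne0$, then \eqref{lin}, applied to $\xi$ and to $i\xi$, gives $\Delta u=0$, and $u$ is constant. If $a=0$, then $u_{x_1}$ and $u_{x_2}$ satisfy the Neumann condition, whence $\kappa u_s=-D^2u(\tau,\nu)=0$. Thus $u_{x_1},u_{x_2}$ have zero Cauchy data on an arc where $\kappa\ne0$, and they vanish identically by unique continuation.
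\end{proof}

\begin{lemma}\label{moebius}
Condition $(\mathbf G_0)$ holds if and only if $\Omega$ is M\"obius convex.
\end{lemma}

\begin{proof}
The geodesic curvature of $\p\Omega$ in the metric $k^{-2}|dz|^2$ is $\kappa k-k_\nu$. If $\Phi$ is a M\"obius map and $\Phi(\Omega)$ is convex, then $(\mathbf G_0)$ holds with $k=1/|\Phi'|$.

Conversely, assume $(\mathbf G_0)$. If $k$ is constant, $\Omega$ is convex. If $k=|z-z_0|^2$, then $z_0\notin\Omega$: otherwise, at a boundary point of least distance $d$ from $z_0$, we would have $\kappa k-k_\nu\le d-2d<0$. So $1/(z-z_0)$ maps $\Omega$ onto a domain of $\C$ with nonnegative boundary curvature, which is convex.

Finally, if $k=|z-z_0|^2+r^2$ with $r>0$, the metric is that of a round sphere. A spherical domain whose boundary has nonnegative geodesic curvature is an intersection of open hemispheres. Stereographic projection from the antipode of any point of $\Omega$ maps these hemispheres onto discs, and hence $\Omega$ onto a convex set.
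\end{proof}

\section{Some tools}\label{sec3}

\subsection{Maps with prescribed Hopf differential}
For a smooth map $v:\Omega\to\R^n$ let $\Psi_v=\sum_j(\p_zv_j)^2$ be the coefficient of its Hopf differential. The map is weakly conformal when $\Psi_v=0$. In general
\begin{equation}\label{hopf}
2\,\p_{\bar z}\Psi_v=\Delta v\cdot v_z .
\end{equation}
We first need conformal maps with compact support. The device of alternating two planes and increasing the frequencies is borrowed from Blanu\v sa's embedding of the hyperbolic plane \cite{Bl}.

\begin{lemma}\label{bump}
For every compact $K\subset\Omega$ there is $v\in C_c^\infty(\Omega;\R^{15})$ with $\Psi_v=0$ and $v_z\ne0$ on $K$.
\end{lemma}

\begin{proof}
The discs of radius $3\delta/4$ centered at the points $\delta(j+le^{i\pi/3})$, $j,l\in\mathbb Z$, cover the plane. Those with the same value of $j-l$ modulo $3$ have disjoint closures. Take $\delta$ small, keep the discs which meet $K$, and use one copy of $\R^5$ for each of the three classes. It then suffices to find a smooth weakly conformal map $\C\to\R^5$ which is an immersion for $|z|<1$ and vanishes for $|z|\ge1$.

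Write $z=e^{t+i\theta}$ with $t<0$, let $\sigma=-1/t$, and denote $d/dt$ by a dot. Choose $h\in C_c^\infty(-\frac34,\frac34)$ with $\sum_{j\in\mathbb Z}h(\sigma-j)^2=1$, and a cutoff $\chi$ equal to $1$ for $\sigma\le1$ and to $0$ for $\sigma\ge\frac65$. Set
\[
r_0=\frac{L\chi(\sigma)}{\cosh t},\quad n_0=1,\qquad r_j=e^{-\sigma}h(\sigma-j),\quad n_j=M(j+1)^2\quad(j\ge1),
\]
and $H=\sum_{j\ge0}(n_j^2r_j^2-\dot r_j^{\,2})$.

For $\sigma\le1$ we have $H\ge L^2\cosh^{-4}t-\dot r_1^{\,2}$, and we fix $L$ so large that this is positive. For $\sigma\ge1$ we have $\sum n_j^2r_j^2\ge M^2\sigma^4e^{-2\sigma}$ and $\sum\dot r_j^{\,2}\le C\sigma^4e^{-2\sigma}$, and we fix an integer $M$ such that $H\ge e^{-2\sigma}$ there. Every $t$-derivative of $H$ is bounded for $\sigma\geq1$ by a polynomial in $\sigma$ times $e^{-2\sigma}$. Hence every derivative of $\sqrt H$ is bounded by a polynomial times $e^{-\sigma}$. It follows that
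\[
v=\Big(\sum_{j\text{ even}}r_je^{in_j\theta},\ \sum_{j\text{ odd}}r_je^{in_j\theta},\ \int_0^t\sqrt H\,dt\Big)\in\C\times\C\times\R
\]
vanishes to infinite order at $|z|=1$. In each sum the terms have disjoint supports, so $v_t\cdot v_\theta=0$ and $|v_t|^2=|v_\theta|^2=\sum n_j^2r_j^2>0$. Near $z=0$ the map differs by a constant from $L(2z,0,|z|^2-1)/(1+|z|^2)$, which is a smooth immersion.
\end{proof}

\begin{lemma}\label{prescribe}
Let $\Psi\in C_c^\infty(\Omega;\C)$, let $K\subset\Omega$ be compact and let $L>0$. There is $v\in C_c^\infty(\Omega;\R^{15})$ with $\Psi_v=\Psi$ and $|v_z|^2\ge L$ on $K$.
\end{lemma}

\begin{proof}
Take $v^0$ from Lemma \ref{bump} with $\rho=|v^0_z|^2>0$ on $K\cup\supp\Psi$, and extend it by zero. For $v=\eps^{-1}v^0\circ F$ we have
\[
\Psi_v=2\eps^{-2}\rho(F)F_z\ov{F_{\bar z}},\qquad |v_z|^2=\eps^{-2}\rho(F)\big(|F_z|^2+|F_{\bar z}|^2\big).
\]
With $F=z+h$, the equation $\Psi_v=\Psi$ becomes the nonlinear Beltrami equation
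\[
h_{\bar z}=\frac{\eps^2\,\ov\Psi}{2\rho(z+h)\,(1+\ov{h_z})},
\]
the right-hand side being zero outside $\supp\Psi$. We seek $h$ as the Cauchy transform of a function $g\in C^{0,1/2}(\C)$ vanishing outside $\supp\Psi$. Then $h_{\bar z}=g$ and $\|h\|_{C^{1,1/2}}\le C\|g\|_{C^{0,1/2}}$. For small $\eps$ the contraction principle gives a solution with $\|h\|_{C^{1,1/2}}=O(\eps^2)$. The equation is elliptic, so $h$ is smooth. Since $F$ is $C^1$ close to the identity, $v$ has compact support in $\Omega$ and $|v_z|^2\ge L$ on $K$ for small $\eps$.
\end{proof}

\begin{lemma}\label{div}
Let $B\in C_c^\infty(\Omega;\C)$ satisfy $\Re\int B\eta=0$ for all Killing fields $\eta$. Then $B=2\Psi_{\bar z}-V_z$ for some $\Psi\in C_c^\infty(\Omega;\C)$ and $V\in C_c^\infty(\Omega;\R)$.
\end{lemma}

\begin{proof}
The hypothesis means $\int B=0$ and $\Im\int zB=0$. As $\Omega$ is connected, a test function with zero mean is the divergence of a smooth compactly supported field. Hence $B=A_{\bar z}+C_z$ with $A,C\in C_c^\infty(\Omega;\C)$. Next, $\Im\int C=-\Im\int zB=0$, so $\Im C=E_z+\ov E_{\bar z}$ with $E\in C_c^\infty(\Omega;\C)$. Then $V=2i\ov E_{\bar z}-C$ is real, and $B=(A+2i\ov E_z)_{\bar z}-V_z$.
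\end{proof}

\subsection{Solving the equation near the boundary}

\begin{lemma}\label{collar}
Let $w^0\in C^\infty(\ov\Omega;\R^n)$ satisfy the boundary condition in \eqref{pb}. Let $W_\beta$ be potentials depending smoothly on a parameter $\beta$ in a closed ball of $\R^3$, and let $\eps>0$. There are maps $w^\beta\in C^\infty(\ov\Omega;\R^n)$, continuous in $\beta$ for the $C^1$ norm, which satisfy the boundary condition, $\|w^\beta-w^0\|_{C^1}\le\eps$, and $\Delta w^\beta=\nabla W_\beta(w^\beta)$ near $\p\Omega$.
\end{lemma}

\begin{proof}
Fix $\mu$ such that $\Delta-\mu$, with the boundary condition, has a bounded inverse $L^3\to W^{2,3}\subset C^1(\ov\Omega)$. Let $\chi$ be smooth, equal to $1$ near $\p\Omega$, and small in $L^3$. Then
\[
h\mapsto(\Delta-\mu)^{-1}\big[\chi\,\big(\nabla W_\beta(w^0+h)-\Delta w^0-\mu h\big)\big]
\]
is a contraction of the ball $\|h\|_{C^1}\le\eps$, uniformly in $\beta$. Its fixed point is smooth, and we put $w^\beta=w^0+h$.
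\end{proof}

We say that $w\in C^\infty(\ov\Omega;\R^n)$ is \emph{regular} if it is injective on $\ov\Omega$ and an immersion in $\Omega$. Then $w(\Omega)$ is an embedded surface, and it has a tubular neighborhood $\mathcal O$ disjoint from $w(\p\Omega)$. We denote by $\pi:\mathcal O\to\Omega$ the normal projection followed by $w^{-1}$. A regular map remains regular when components are added.

Near each component $\Gamma_j$ of $\p\Omega$ the Riemann mapping theorem provides conformal coordinates $t\in[0,t_0)$, $\theta\in\R/2\pi\mathbb Z$, smooth up to $\Gamma_j=\{t=0\}$.

\begin{lemma}\label{e}
There is a regular map $e:\ov\Omega\to\R^6$ which satisfies the boundary condition and is harmonic near $\p\Omega$. If $\alpha=0$, two of its components are given by $e^{i\theta}\cosh t$ near $\p\Omega$.
\end{lemma}

\begin{proof}
On a collar of $\p\Omega$ define a map $e^0$ into $\R^3$ as follows. If $\alpha=0$, let $e^0=(j,e^{i\theta}\cosh t)$ near $\Gamma_j$. If $\alpha\ne0$, let $e^0=(1+\alpha d)(1,x^*)$, where $d$ is the distance from $x$ to $\p\Omega$ and $x^*$ is the nearest boundary point. Let $\chi_1$ be supported in the collar and equal to $1$ on a smaller collar. Let $\chi_2\in C_c^\infty(\Omega)$ be positive outside the smaller collar.

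The map $(\chi_1e^0,\chi_2,\chi_2x)$ is regular and satisfies the boundary condition. For $\alpha=0$ it is the required map. For $\alpha\ne0$ it is an embedding of $\ov\Omega$. This property is open in $C^1$, and we apply Lemma \ref{collar} with zero potential.
\end{proof}

\subsection{Penalization}
A quadratic form $A$ is called \emph{positive} if $A(\phi)>0$ for $\phi\ne0$. It \emph{satisfies G\aa rding's inequality} if $A(\phi)\ge c\|\phi\|_{H^1}^2-C\|\phi\|_{L^2}^2$ with $c>0$. Since $\lambda_1$ is attained, $Q_u$ is positive exactly when $\lambda_1>0$.

\begin{lemma}\label{pen}
Let $A$ and $0\le B_1\le B_2\le\cdots$ be continuous quadratic forms on a closed subspace of $H^1(\Omega;\R^n)$. Suppose that $A$ satisfies G\aa rding's inequality and is positive on $\{\phi:\sup_jB_j(\phi)<\infty\}$. Then $A+B_j$ is positive for large $j$.
\end{lemma}

\begin{proof}
Otherwise there are $\phi_j$ with $\|\phi_j\|_{L^2}=1$ and $A(\phi_j)+B_j(\phi_j)\le0$. They are bounded in $H^1$ and $B_j(\phi_j)\le C$. A subsequence converges weakly in $H^1$ and strongly in $L^2$ to some $\phi\ne0$. By lower semicontinuity, $A(\phi)\le0$ and $B_l(\phi)\le C$ for every $l$, a contradiction.
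\end{proof}

\section{Existence of patterns}\label{sec4}

\subsection{Solutions with prescribed boundary data}

\begin{proposition}\label{realize}
Suppose that the form $q$ of some admissible triple is positive on $\mathfrak s$. Then for some $W\in C^\infty(\R^{24})$ problem \eqref{pb} has a regular solution $u$ with $Q_u(D_\xi u)>0$ for all $\xi\in\mathfrak s\setminus\{0\}$. If $\alpha\ne0$, this solution satisfies $b<0$.
\end{proposition}

\begin{proof}
Adding a small constant to $m$, we may assume $m>0$. A Killing field tangent to $\p\Omega$ would annihilate $q$. So the normal components of a basis $\eta_1,\eta_2,\eta_3$ of Killing fields are linearly independent, and there are smooth $P_j$ with $\oint P_j\eta_l^\nu=\delta_{jl}$. Put $P_\beta=P+\sum\beta_jP_j$.

Let $b_0$ be a negative constant if $\alpha\ne0$, and $b_0=0$ if $\alpha=0$. We take $r>0$ and $|b_0|$ so small that $q(\xi)+\oint b(\xi^\nu)^2$ is positive for all data uniformly close to $(m,P_\beta,T,b_0)$ with $|\beta|\le r$.

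\emph{Step 1: boundary values.} Choose $\varrho$ on $\p\Omega$ with $\frac\alpha2\varrho_s=T$, locally constant if $\alpha=0$. By adding large constants we arrange that $\varrho>0$, that $\gamma_1=\sqrt\varrho$ satisfies $(\gamma_1)_s^2<m$, and that $\gamma_1$ has disjoint ranges on different components. On each component let $\gamma_2$ run once, with speed $(m-(\gamma_1)_s^2)^{1/2}$, around a circle in $\R^2$ of suitable radius centered at the origin.

Then $\gamma=(\gamma_1,\gamma_2)$ embeds $\p\Omega$ in $\R^3$, with $|\gamma_s|^2=m$ and $\alpha\gamma\cdot\gamma_s=T$. The vectors $\gamma$ and $\gamma_s$ are linearly independent. We can therefore prescribe along the curve both the value of a potential and its derivative in the direction $\gamma$. This gives $W_\beta\in C^\infty(\R^3)$, affine in $\beta$, with
\[
W_\beta(\gamma)=P_\beta-\tfrac12m+\tfrac12\alpha^2|\gamma|^2,\qquad \alpha\,\gamma\cdot\nabla W_\beta(\gamma)=\alpha^2(\alpha-\kappa)|\gamma|^2-b_0 .
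\]

\emph{Step 2: the equation near the boundary.} Extend $\gamma$ to a map $w^0$ satisfying the boundary condition. Let $w=(w^\beta,\eps e)$, with $w^\beta$ and $e$ given by Lemmas \ref{collar} and \ref{e}, and regard $W_\beta$ as a function on $\R^9$. Then $w$ is regular and $\Delta w=\nabla W_\beta(w)$ near $\p\Omega$. As $\eps\to0$ its data tend to $(m,P_\beta,T,b_0)$, uniformly on $\p\Omega$ and in $\beta$.

The right-hand sides of \eqref{balance}, computed for $w$ and $\eta_1,\eta_2,\eta_3$, thus form a continuous function $\beta+o(1)$ on the ball $|\beta|\le r$. For small $\eps$ it has a zero, by Brouwer's theorem. We fix such $\eps$ and $\beta$.

\emph{Step 3: the equation in the interior.} The function $B=(\nabla W_\beta(w)-\Delta w)\cdot w_z$ has compact support, and by \eqref{balance} it satisfies the hypothesis of Lemma \ref{div}. Write $B=2\Psi_{\bar z}-V_z$ and take $v$ with $\Psi_v=\Psi$ from Lemma \ref{prescribe}. By \eqref{hopf}, the regular map $u=(w,v)$ satisfies
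\[
\Delta u\cdot du=dU,\qquad U=W_\beta(w)+V .
\]
On a tubular neighborhood $\mathcal O$ of $u(\Omega)$ define
\[
W^*(y)=U(\pi(y))+\Delta u(\pi(y))\cdot\big(y-u(\pi(y))\big).
\]
Then $W^*(u)=U$ and, by the preceding identity, $\nabla W^*(u)=\Delta u$ in $\Omega$. The function $W_\beta$, regarded on $\R^{24}$, has the same two properties outside a compact set $K\subset\Omega$.

Take $\vartheta\in C_c^\infty(\mathcal O)$ equal to $1$ near $u(K)$, and put $W=\vartheta W^*+(1-\vartheta)W_\beta$. Then $\Delta u=\nabla W(u)$ in $\ov\Omega$. The boundary data of $u$ are those of $w$, and Proposition \ref{formula} completes the proof.
\end{proof}

\subsection{Stabilization}
The following theorem is the central step. The new components act in two ways. Their large conformal part penalizes the deformations of $\Omega$ which are not holomorphic. Their Hopf differential penalizes the holomorphic deformations which are not affine.

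\begin{theorem}\label{stab}
Let $w:\ov\Omega\to\R^n$ be a regular solution of \eqref{pb} such that $Q_w(D_\xi w)>0$ for all $\xi\in\mathfrak s\setminus\{0\}$. Then there are $v\in C_c^\infty(\Omega;\R^{15})$ and $\widetilde W\in C^\infty(\R^{n+15})$ such that $u=(w,v)$ is a pattern for the potential $\widetilde W$, with the same boundary data as $w$.
\end{theorem}

\begin{proof}
For $\phi\in H^1(\Omega;\R^n)$ put $X=D\pi(w)\phi$ and $\phi^\perp=\phi-D_Xw$. Thus $X$ is a vector field in $H^1_{\rm loc}(\Omega)$, obtained by multiplying $\phi$ by a smooth matrix. We shall apply Lemma \ref{pen} four times.

\emph{Step 1: affine fields.} Let $U_j\Subset\Omega$ be connected open sets increasing to $\Omega$, and let
\[
B_j(\phi)=j\min_{\xi\in\mathfrak s}\int_{U_j}|\phi-D_\xi w|^2 .
\]
If $\sup_jB_j(\phi)<\infty$, then $\phi=D_\xi w$ on each $U_j$. The field $\xi$ does not depend on $j$, because $w$ is an immersion. By Lemma \ref{pen} there is $U=U_j$ such that $Q_w$ is positive on the space of those $\phi$ which agree in $U$ with some $D_\xi w$.

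\emph{Step 2: holomorphic fields.} Let $\mathcal H$ be the kernel of the form
\[
B(\phi)=\int_U\big(|X_{\bar z}|^2+|\phi^\perp|^2\big).
\]
For $\phi\in\mathcal H$ the field $X$ is holomorphic in $U$. Fix $\omega\in C_c^\infty(U)$ with $\omega\ge0$, $\omega\not\equiv0$. The form $\int\omega|X_{zz}|^2$ is continuous on $\mathcal H$, and it vanishes only if $X$ is a similarity field in $U$. By Step 1 and Lemma \ref{pen} there is $M>0$ such that
\begin{equation}\label{step2}
Q_w(\phi)+8M\int\omega|X_{zz}|^2\quad\text{is positive on }\mathcal H .
\end{equation}

\emph{Step 3: arbitrary variations of $w$.} Put $V=M\Delta\omega$ and $\Psi=2M\omega_{zz}$, so that $2\Psi_{\bar z}=V_z$. Define
\[
R_0(X)=8\Re\int(D_X\Psi+\Psi X_z)X_{\bar z}+\int D^2V(X,X).
\]
We have $D^2V(X,X)=2\Re(V_{zz}X^2)+2V_{z\bar z}|X|^2$. If $X$ is holomorphic in $U$, integration by parts gives
\[
R_0(X)=2M\int\Delta\omega\,\big(\Re(X^2)_{zz}+|X_z|^2\big)=8M\int\omega|X_{zz}|^2 .
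\]
For general $\phi$ and every $\delta>0$, Young's inequality gives
\[
R_0(X)\ge-\delta\|\phi\|_{H^1}^2-C_\delta B(\phi)-C\|\phi\|_{L^2}^2 .
\]
Hence $Q_w+R_0+L_0B$ satisfies G\aa rding's inequality for some $L_0$. By \eqref{step2} and Lemma \ref{pen} there is $L>0$ such that
\begin{equation}\label{step3}
Q_w(\phi)+R_0(X)+LB(\phi)\quad\text{is positive on }H^1(\Omega;\R^n).
\end{equation}

\emph{Step 4: the new components.} By Lemma \ref{prescribe} there is $v\in C_c^\infty(\Omega;\R^{15})$ with $\Psi_v=\Psi$ and $|v_z|^2\ge L$ on $\ov U$. From \eqref{hopf} we get $\Delta v\cdot dv=dV$. We claim that for all $X\in H^1_{\rm loc}(\Omega)$
\begin{equation}\label{inner}
\int\big(|\nabla D_Xv|^2+D_Xv\cdot D_X\Delta v\big)=8\int|v_z|^2|X_{\bar z}|^2+R_0(X).
\end{equation}
By density we may assume $X\in C_c^\infty(\Omega)$. Let $F=z+tX$ and
\[
J(t)=\int\Big(\tfrac12|\nabla(v\circ F)|^2+V\circ F\Big).
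\]
On the one hand,
\[
J''(0)=\int\big(|\nabla D_Xv|^2-\Delta v\cdot D^2v(X,X)+D^2V(X,X)\big).
\]
Differentiating $dV=\Delta v\cdot dv$, we see that this is the left-hand side of \eqref{inner}. On the other hand, with $\rho=|v_z|^2$,
\[
\tfrac12|\nabla(v\circ F)|^2=2\rho(F)\det DF+4\rho(F)|F_{\bar z}|^2+4\Re\big(\Psi(F)F_zF_{\bar z}\big).
\]
For small $t$ the integral of the first term is independent of $t$. The other two terms and $V\circ F$ yield the right-hand side of \eqref{inner}.

\emph{Step 5: the potential.} Let $\chi\in C_c^\infty(\Omega)$ be nonnegative and equal to $1$ on $U$. Let $K\subset\Omega$ be a compact set containing the supports of $\chi$, $v$ and $V$, and let $\vartheta\in C_c^\infty(\mathcal O)$ be equal to $1$ near $w(K)$. For $\zeta\in\R^{15}$ put
\[
G(x,\zeta)=V(x)+\Delta v(x)\cdot(\zeta-v(x)).
\]
Writing $x=\pi(y)$, we define
\[
\widetilde W(y,\zeta)=W(y)+\vartheta(y)\Big[G(x,\zeta)+\frac L2\chi(x)|y-w(x)|^2\Big]+\frac\Lambda2\,|\zeta-\vartheta(y)v(x)|^2 .
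\]
The cutoff does not affect any derivative along $u=(w,v)$. Indeed, near each point of $w(\Omega)$ either $\vartheta=1$ or the terms which it multiplies vanish. Near $w(\p\Omega)$ we have $\widetilde W=W+\frac\Lambda2|\zeta|^2$.

Since $G_{x_j}=(\Delta v)_{x_j}\cdot(\zeta-v)$ vanishes for $\zeta=v$, we obtain $\nabla\widetilde W(u)=(\nabla W(w),\Delta v)=\Delta u$. So $u$ is a solution, with the boundary data of $w$. For the same reason the second derivatives of $\pi$ do not enter the Hessian, and
\[
Q_u(\phi,\psi)=Q_w(\phi)+\int|\nabla\psi|^2+\alpha\oint|\psi|^2+\int(2\psi-D_Xv)\cdot D_X\Delta v+L\int\chi|\phi^\perp|^2+\Lambda\int|\psi-D_Xv|^2 .
\]
For $\Lambda=0$ this form satisfies G\aa rding's inequality. On the subspace $\psi=D_Xv$ it is, by \eqref{inner}, at least $Q_w(\phi)+R_0(X)+LB(\phi)$, which is positive by \eqref{step3}. Lemma \ref{pen} shows that $Q_u$ is positive for large $\Lambda$.
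\end{proof}

\subsection{Patterns and local minimizers}
Under Neumann conditions the number of components can be brought down to three, if one asks for a local minimizer instead of $\lambda_1>0$. We use the Nash--Kuiper theorem \cite{Na}, \cite{Ku} in the following form: the two-sphere with any continuous Riemannian metric has a $C^1$ isometric embedding into $\R^3$. The same is then true of its smooth compact subdomains.

\begin{theorem}\label{exist}
Suppose that the form $q$ of some admissible triple is positive on $\mathfrak s$. Then for some $W\in C^\infty(\R^{39})$ problem \eqref{pb} has a pattern, which satisfies $b<0$ if $\alpha\ne0$. If $\alpha=0$, there is also a potential in $C^\infty(\R^3)$ for which $\mathcal E$ has a nonconstant local minimizer.
\end{theorem}

\begin{proof}
Proposition \ref{realize} and Theorem \ref{stab} give the pattern $u$. Let $\alpha=0$ and $\Sigma=u(\ov\Omega)$. In the conformal coordinates near $\p\Omega$ we have $u_t=0$ at $t=0$, so $u$ is a $C^1$ function of $(\theta,t^2)$. In these variables it is an immersion up to the boundary, because it contains the components $\eps e^{i\theta}\cosh t$. Thus $\Sigma$ is a $C^1$ surface with boundary, diffeomorphic to $\ov\Omega$.

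Let $I:\Sigma\to\Sigma'\subset\R^3$ be a $C^1$ isometric embedding for the induced metric. Let $W'\in C_c(\R^3)$ extend $W\circ I^{-1}$, and let $\mathcal E'$ be the corresponding energy. Composition with $I$ is a bijection between $H^1$ maps into $\Sigma$ and $H^1$ maps into $\Sigma'$. It is bi-Lipschitz in $L^2$ and carries $\mathcal E$ to $\mathcal E'$.

If $u+\phi$ takes values in $\Sigma$, then $\phi$ is uniformly bounded, and
\[
\mathcal E(u+\phi)-\mathcal E(u)\ge\tfrac12Q_u(\phi)-C\int|\phi|^3\ge\big(c-C\|\phi\|_{L^2}\big)\|\phi\|_{H^1}^2 .
\]
Hence $u'=I\circ u$ is the only minimizer of $\mathcal E'$ among the $\Sigma'$-valued maps in some closed $L^2$ ball $\mathcal B$ centered at $u'$.

We conclude by the method of Kohn and Sternberg \cite{KS}. Choose $W_j\in C^\infty(\R^3)$, constant outside a ball, with
\[
\big|W_j-W'-j\min\{1,\operatorname{dist}(\cdot,\Sigma')\}\big|\le1/j .
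\]
Let $u_j$ minimize the corresponding energy $\mathcal E_j$ over all $H^1$ maps in $\mathcal B$. Since $\mathcal E_j(u_j)\le\mathcal E'(u')+o(1)$, the sequence is bounded in $H^1$. Each weak limit takes values in $\Sigma'$ and has energy at most $\mathcal E'(u')$, so it equals $u'$. Therefore $u_j\to u'$ in $L^2$. For large $j$ the map $u_j$ is nonconstant and interior to $\mathcal B$. It is smooth by elliptic regularity, and it is a local minimizer.
\end{proof}

\section{Necessary and sufficient conditions}\label{sec5}

For a finite family of similarity fields $\xi_j=a^{(j)}z+c^{(j)}$, not all zero, we put
\[
k=\sum_j|\xi_j|^2,\qquad p=\sum_j\xi_j^2,\qquad S=\sum_j\xi_j^\tau\xi_j^\nu=\tfrac12\Im(p\bar\nu^2).
\]
Here $p$ is a complex polynomial of degree at most two, with derivative $p'=2\sum a^{(j)}\xi_j$. We consider the following conditions on $\p\Omega$, in which $\eta$ is a Killing field:
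\begin{align*}
&(\mathbf A1)\qquad \sum_j\big[2\Re a^{(j)}\,\xi_j^\nu-(\alpha+\kappa)(\xi_j^\nu)^2\big]\le0,\\
&(\mathbf A2)\qquad S_s=\eta^\nu,\\
&(\mathbf A3)\qquad (\eta+\tfrac12p')^\tau\ \text{ is locally constant}.
\end{align*}
We have $2\sum(\xi_j^\nu)^2=k+\Re(p\bar\nu^2)$ and $4\sum\Re a^{(j)}\xi_j^\nu=k_\nu+(p')^\nu$. Consequently
\begin{equation}\label{p0}
\text{if $p=0$, then $(\mathbf A1)$ implies $(\mathbf G_\alpha)$.}
\end{equation}

\begin{lemma}\label{dual}
Suppose that no admissible triple has a positive form $q$. Then there are a family $(\xi_j)$ and a Killing field $\eta$ satisfying $(\mathbf A1)$ and $(\mathbf A2)$, and also $(\mathbf A3)$ if $\alpha\ne0$.
\end{lemma}

\begin{proof}
The forms of the admissible triples make up a convex cone, disjoint from the open cone of positive forms on $\mathfrak s$. A separating functional can be written as $q\mapsto\sum q(\xi_j)$, with fields $\xi_j$ not all zero, and $\sum q(\xi_j)\le0$ for all admissible triples. The triples $(m,0,0)$ give $(\mathbf A1)$.

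The admissible triples $(0,P,T)$ form a vector space, on which $\oint(-PS_s+\frac12T(p')^\tau)$ must therefore vanish. This functional is then a linear combination of the three integral constraints. That is, for some Killing field $\eta$,
\[
\oint\big(-PS_s+\tfrac12T(p')^\tau\big)=-\oint(P\eta^\nu+T\eta^\tau)
\]
for all $P$ and all $T$ allowed by the second condition of admissibility. This gives $(\mathbf A2)$ and, if $\alpha\neq0$, $(\mathbf A3)$.
\end{proof}

\subsection{Robin conditions}

\begin{lemma}\label{circles}
If $(\mathbf A2)$ and $(\mathbf A3)$ hold and $p\ne0$, then every component $\Gamma$ of $\p\Omega$ is a circle. Its center is a common zero of $p$ and of $Z=\eta+\frac12p'$.
\end{lemma}

\begin{proof}
Differentiating $S$, we rewrite $(\mathbf A2)$ as
\begin{equation}\label{Z}
Z^\nu=(p')^\nu-\kappa\Re(p\bar\nu^2).
\end{equation}

Suppose first that $Z=az+c\ne0$. On $\Gamma$ the function $Z^\tau$ is a constant $\ell$, and by \eqref{frenet} the function $y=Z^\nu$ satisfies
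\[
\kappa y=a_1,\qquad y_s=\kappa\ell-a_2 .
\]
If $a_1\ne0$, then $y$ is a periodic solution of the autonomous equation $y_s=a_1\ell/y-a_2$. So $y$ is constant, and so is $\kappa$. If $a_1=0$, then $y=0$ on the nonempty open set where $\kappa\ne0$. Thus $\ell\ne0$, and $\kappa=a_2/\ell$ on that set. By continuity $\kappa$ is again constant.

Suppose now that $Z=0$. Then $p'$ is a Killing field, so $p''$ is purely imaginary. Hence $p=i\eta_1\eta_2$ with nonzero Killing fields $\eta_j=i\omega_jz+c_j$. By \eqref{frenet} and \eqref{Z},
\[
(\eta_1^\nu\eta_2^\nu)_s=\kappa(\eta_1^\tau\eta_2^\nu+\eta_2^\tau\eta_1^\nu)-\omega_1\eta_2^\nu-\omega_2\eta_1^\nu=-\kappa\Re(p\bar\nu^2)+(p')^\nu=0 .
\]
As $\eta_1^\nu$ has zero mean on $\Gamma$, the product $\eta_1^\nu\eta_2^\nu$ vanishes identically. So a dense open subset of $\Gamma$ consists of arcs of orbits of Killing fields. There $\kappa_s=0$, and therefore $\kappa$ is constant.

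In both cases $\Gamma$ is a circle $z=z_0+\nu/\kappa$. Then \eqref{Z} reads
\[
\Re(Z(z_0)\bar\nu)+\kappa\Re(p(z_0)\bar\nu^2)=\text{const},
\]
and comparing Fourier coefficients we get $Z(z_0)=p(z_0)=0$.
\end{proof}

We can now state our first main result.

\begin{theorem}\label{robin}
Let $\alpha\ne0$, and let $\Omega$ be neither a disc nor a round annulus. The following are equivalent:
\begin{itemize}
\item[(i)] condition $(\mathbf G_\alpha)$ holds;
\item[(ii)] for every $N$ and $W$, every solution of \eqref{pb} with $b<0$ on $\p\Omega$ is unstable;
\item[(iii)] for no $N$ and $W$ does \eqref{pb} have a pattern with $b<0$ on $\p\Omega$.
\end{itemize}
\end{theorem}

\begin{proof}
Theorem \ref{unstable} gives (i)$\Rightarrow$(ii), and (ii)$\Rightarrow$(iii) is clear. Assume (iii). By Theorem \ref{exist} and Lemma \ref{dual} there is a family satisfying $(\mathbf A1)$--$(\mathbf A3)$. If $p=0$ we conclude by \eqref{p0}.

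If $p\ne0$, then by Lemma \ref{circles} the boundary consists of circles. They are not all concentric, so they have exactly two centers $z_1,z_2$, and $Z=0$. After a rigid motion $z_1,z_2$ are real, and $p=i\mu(z-z_1)(z-z_2)$ with $\mu\in\R$. The domain is symmetric about the real axis. Hence the reflected fields $\ov{\xi_j(\bar z)}$ also satisfy $(\mathbf A1)$, and their polynomial is $\ov{p(\bar z)}=-p$. The union of the two families satisfies $(\mathbf A1)$ and has zero polynomial, so \eqref{p0} applies.
\end{proof}

\subsection{Neumann conditions}
We begin with a criterion valid in every domain.

\begin{theorem}\label{all}
Let $\alpha=0$. Problem \eqref{pb} has no pattern, for any $N$ and $W$, if and only if there are similarity fields $\xi_j$, not all zero, and a Killing field $\eta$ satisfying $(\mathbf A1)$ and $(\mathbf A2)$.
\end{theorem}

\begin{proof}
Necessity follows from Theorem \ref{exist} and Lemma \ref{dual}. Conversely, let such fields exist and let $u$ be a solution with $\lambda_1>0$. By Proposition \ref{formula} and \eqref{balance},
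\[
\sum_jQ_u(D_{\xi_j}u)\le-\oint P\eta^\nu=0 .
\]
So $D_\xi u\equiv0$ for some $\xi\ne0$. If $a_1\ne0$, then $u$ is harmonic by \eqref{lin}, hence constant.

If $a_1=0$, we use that $\xi^\tau u_s=0$ on $\p\Omega$. On the open set where $m>0$ we get $\xi^\tau=0$, and then $\kappa\xi^\nu=0$ by \eqref{frenet}. Since $\xi$ has at most one zero, $\kappa m\equiv0$. Now \eqref{pair} gives $Q_u(u_{x_1})+Q_u(u_{x_2})=0$, and $u$ is constant.
\end{proof}

We call $\Omega$ \emph{exceptional} if it is a round annulus, or if it is simply connected and
\begin{equation}\label{ode}
\Im\big(p(z)\bar\nu^2\big)=A|z|^2+\Re(Bz)+C\qquad\text{on }\p\Omega
\end{equation}
for some complex polynomial $p\ne0$ of degree at most two, some $A,C\in\R$ and some $B\in\C$.

This is a first order algebraic differential equation for the boundary, and it forces a dense open part of $\p\Omega$ to be real analytic. Indeed, where $\Re(p\bar\nu^2)\ne0$ it can be solved for $\nu$ as an analytic function of $z$. On an arc where $\Re(p\bar\nu^2)\equiv0$, the latter equation can be so solved away from the zeros of $p$. In particular every domain becomes nonexceptional after an arbitrarily small smooth perturbation of an arbitrarily short boundary arc.

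\begin{theorem}\label{neumann}
Let $\alpha=0$, and suppose that $\Omega$ is not exceptional. The following are equivalent:
\begin{itemize}
\item[(i)] $\Omega$ is M\"obius convex;
\item[(ii)] for every $N$ and $W$, every nonconstant solution of \eqref{pb} is unstable;
\item[(iii)] for no $N$ and $W$ does \eqref{pb} have a pattern;
\item[(iv)] for every $W\in C^\infty(\R^3)$, every local minimizer of $\mathcal E$ is constant.
\end{itemize}
Moreover, (i) implies the other three statements in every domain.
\end{theorem}

\begin{proof}
Lemma \ref{moebius} and Theorem \ref{unstable} give (i)$\Rightarrow$(ii), and (ii) implies (iii) and (iv). Assume (iii) or (iv). By Theorem \ref{exist}, no admissible triple has a positive form.

We first show that $\Omega$ is simply connected. If not, consider the harmonic function equal to $1$ on one boundary component and to $0$ on the others, and let $\Theta$ be its multivalued conjugate. Then $\nabla\Theta$ is single valued and $\Theta_\nu=0$. For $\alpha=0$ and $W=0$, the proofs of \eqref{balance} and of Proposition \ref{formula} involve only derivatives of the solution. Hence $(\Theta_s^2,\frac12\Theta_s^2,0)$ is admissible, and its form is
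\[
q(\xi)=\int|\nabla D_\xi\Theta|^2 .
\]
Since this form is not positive, $D_\xi\Theta=2\Re(\xi\Theta_z)$ is constant for some $\xi\ne0$. The holomorphic function $\xi\Theta_z$ is then a constant $c\ne0$. The condition $\Re(\nu\Theta_z)=0$ now says that the similarity field $\xi/c$ is tangent to $\p\Omega$. So $\Omega$ is a round annulus, which is excluded.

Take the family given by Lemma \ref{dual}. The function $\eta^\nu=(i\eta)^\tau$ is the tangential derivative of a function $A|z|^2+\Re(Bz)$. Since $\p\Omega$ is connected, $(\mathbf A2)$ integrates to an equation of the form \eqref{ode}. As $\Omega$ is not exceptional, $p=0$. Statement (i) follows from \eqref{p0} and Lemma \ref{moebius}.
\end{proof}

\begin{rem}
Round annuli are true exceptions. They are not M\"obius convex, but the single field $iz$ satisfies $(\mathbf A1)$ and $(\mathbf A2)$, so they carry no pattern. Simply connected exceptional domains are covered by Theorem \ref{all}. We do not know whether one of them can satisfy its criterion without being M\"obius convex.
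\end{rem}

\section{Further examples}\label{sec6}

\subsection{Domains with two axes of symmetry}
In this class the classical hypothesis is necessary, and no curve has to be excluded.

\begin{theorem}
Let $\alpha=0$, and let $\Omega$ be simply connected and symmetric about both coordinate axes. Then some gradient system has a pattern in $\Omega$ if and only if $\Omega$ is not convex.
\end{theorem}

\begin{proof}
Convex domains have no patterns. Conversely, suppose that $\Omega$ has none. Take a family as in Theorem \ref{all} and add to it its images under the symmetries. The new family satisfies $(\mathbf A1)$ and $(\mathbf A2)$, with $k=c_2|z|^2+c_0$ and $p=p_2z^2+p_0$, all coefficients being real. The function $S$ is odd under both reflections, and it agrees on $\p\Omega$ with a function $A|z|^2+\Re(Bz)+C$. Averaging with signs over the four symmetries gives $S=0$.

Let $p\ne0$. Since $p\bar\nu^2$ is real, each component of $\p\Omega\setminus\{p=0\}$ is a whole leaf of one of the two foliations on which $dz^2/p$ is real. These consist of straight lines, of circles and rays, or of confocal conics. The only bounded leaves are circles, ellipses and the focal segment. So $\p\Omega$ is a circle or an ellipse.

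Let $p=0$. Then $(\mathbf G_0)$ holds with $k=c_2|z|^2+c_0$, and $0\in\Omega$ by symmetry. If $c_2=0$, then $\kappa\ge0$. Otherwise the proof of Lemma \ref{moebius} shows that $c_0>0$ and that $\Omega$ itself is convex, because the antipode of $0$ is $\infty$.
\end{proof}

\subsection{Domains without symmetry assumptions}

\begin{exe}
Consider an ellipse with semiaxes $A>B$, and let $z_1$ be an endpoint of its minor axis. Put $z_0=z_1-d\,\nu(z_1)$ with $2B<d<2A^2/B$. Then $z_0$ lies outside the ellipse. Let $\Omega$ be the image of the interior under $1/(z-z_0)$. At the image of $z_1$ the curvature of $\p\Omega$ equals $Bd^2/A^2-2d<0$. Thus $\Omega$ is not convex, and yet under Neumann conditions all nonconstant solutions of all gradient systems in $\Omega$ are unstable.
\end{exe}

\begin{exe}
Suppose that $\alpha+\kappa<0$ at two boundary points $x,y$ with $\nu(y)=-\nu(x)$ and $(x-y)\cdot\nu(x)\ge0$. For every polynomial $k$ of the kind allowed in $(\mathbf G_\alpha)$ we have
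\[
k_\nu(x)+k_\nu(y)=2c_2\,(x-y)\cdot\nu(x)\ge0 ,
\]
and $k$ cannot vanish at both points. So $(\mathbf G_\alpha)$ fails. Unless $\Omega$ is one of the excluded domains, Theorem \ref{neumann} gives a pattern for $\alpha=0$, and Theorem \ref{robin} gives a pattern with $b<0$ for $\alpha\neq0$. The two points need not face each other, so no neck is required.
\end{exe}

\end{document}
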